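\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Godeaux surfaces with an involution and phantom categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an exceptional sequence of $11$ line bundles, with a phantom as its complement, on every determinantal Barlow surface and on every simply connected Godeaux surface with ample canonical class and an involution. The proof uses a genus two fibration and needs neither a genericity assumption nor a computer. We also show that a very general deformation of a Barlow surface contains infinitely many inequivalent phantoms. Outside the Barlow family, the vanishing of the Grothendieck groups rests on the recently announced proof of Bloch's conjecture.
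\end{abstract}

\maketitle

\section{Introduction}

A nonzero admissible subcategory of the derived category of a smooth complex projective variety is a \emph{phantom} if its Hochschild homology and its Grothendieck group vanish. After the discovery of quasi-phantoms in \cite{BBS} and \cite{AO}, the first phantoms were found by Gorchinskiy and Orlov \cite{GO} and by B\"ohning, Graf von Bothmer, Katzarkov and Sosna \cite{BBKS}. The latter authors verify by computer that a sequence of $11$ line bundles on Barlow's surface \cite{Ba} is exceptional. They obtain a phantom on that surface and on generic determinantal Barlow surfaces close to it. Later examples live on Dolgachev surfaces \cite{ChL} and on rational surfaces \cite{Kr}. Ma, Xiong and Yang \cite{MXY} recently found infinitely many phantoms on a single rational surface.

By a \emph{Godeaux surface} we mean a minimal complex surface of general type with $p_g=q=0$ and $K^2=1$. It is \emph{torsion-free} if its Picard group is, as happens when it is simply connected. Write $\CH_0(S)_0$ for the Chow group of zero-cycles of degree zero. Our main result is as follows.

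\begin{theorem}\label{tMain}
Let $S$ be either
\begin{itemize}
\item[(A)] any torsion-free Godeaux surface with ample canonical class that has an involution, or
\item[(B)] any determinantal Barlow surface.
\end{itemize}
Then there is a semiorthogonal decomposition
\[
\Db(S)=\langle \sA,\sO(L_1),\dots,\sO(L_{11})\rangle
\]
with $\sA\neq0$, $\HH_*(\sA)=0$ and $\mathrm K_0(\sA)\simeq\CH_0(S)_0$.
\end{theorem}

Bloch's conjecture says that $\CH_0(S)_0=0$, and then $\sA$ is a phantom. In case (B) this is a theorem of Voisin \cite{Vo}. For all surfaces with $p_g=q=0$ it is contained in the preprint \cite{OA}, and was announced earlier in \cite{Gu}. We use these preprints for nothing else.

Case (B) removes both restrictions, ``generic'' and ``in a small neighbourhood'', from the existence statement of \cite[Thm.~1.1]{BBKS}. Case (A) includes the Craighero--Gattazzo surface, see \cite{DW} and \cite{RTU}. Semicontinuity cannot give such statements, because a fixed sequence may cease to be exceptional when the surface acquires extra curves. We instead restrict the possible configurations of extra curves, and choose the sequence according to the configuration.

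The same method gives many phantoms on one surface of general type.

\begin{theorem}\label{tInfinite}
Let $S$ be a very general member of the $8$-dimensional Kuranishi family of a general determinantal Barlow surface. Then $S$ has exceptional sequences of $11$ line bundles, indexed by $n\ge3$, whose complements $\sA_n$ satisfy
\[
\HH_*(\sA_n)=0,\qquad \mathrm K_0(\sA_n)\simeq\CH_0(S)_0,\qquad \dim\HH^*(\sA_n)\ge(2n-3)^2-c
\]
with $c$ independent of $n$. Hence, by Bloch's conjecture, $\Db(S)$ contains infinitely many phantoms that are pairwise inequivalent as DG categories.
\end{theorem}

The sequences in Theorem \ref{tInfinite} are modelled on the standard ones on a blown-up Hirzebruch surface. The same model, and the use of Hochschild cohomology to tell the complements apart, occur in \cite{MXY} for a rational surface. The required vanishing of cohomology is proved here in a different way.

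The paper is arranged as follows. Section \ref{sFibration} describes the genus two fibration, and Section \ref{sLattice} writes down the two sequences. Section \ref{sCurves}, the core of the paper, studies curves of degree one. In Section \ref{sExceptional} we adapt the sequence to these curves, and in Section \ref{sHeights} we show that it is not full. Section \ref{sDeformation} proves Theorem \ref{tInfinite}, and Section \ref{sConjectures} says what remains open.

\section{Notation and the genus two fibration}\label{sFibration}

Let $S$ be a torsion-free Godeaux surface and $K=K_S$. Then $\Pic S=\ZZ K\perp(-E_8)$. We write $(\ ,\ )$ for the positive definite form on $E_8$. The \emph{degree} of a class $D$ is $K.D$.

Let $\iota$ be an involution of $S$. We use the following results of Calabri, Ciliberto and Mendes Lopes \cite[Classification Theorem, Prop.~4.5]{CCM}. The fixed locus consists of five isolated points and a smooth curve $R$ with $K.R=1$. As $S$ is torsion-free, $(S,\iota)$ is birational to a double plane of Campedelli type, whose branch curve has degree $10$ and a quadruple point.

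The lines through that point give a pencil $|F|$ of curves of genus two, on which $\iota$ is the hyperelliptic involution. A base point would force $F^2=K.F=1$, hence $F=K$, which is impossible. So $|F|$ defines a fibration, and
\[
F^2=0,\qquad K.F=2,\qquad R.F=6 .
\]

We recall from \cite[\S2]{BBKS} what is needed about a determinantal Barlow surface. There is a smooth surface $Y$ with ample canonical class and a faithful action of $D_{10}\times\langle\iota\rangle$. Both $\iota$ and the involutions in $D_{10}$ have only isolated fixed points. The quotient $X=Y/D_{10}$ has four nodes and is the canonical model of the simply connected surface $S$. The double cover $V=Y/(\ZZ/5)\to X$ is branched at the nodes, and $p_g(V)=0$. In case (B) we use the involution induced by $\iota$.

This involution fixes no node of $X$. Otherwise a point of $Y$ would have a stabilizer of order four, containing $\iota$ and an involution of $D_{10}$. Both would act as $-1$ on the tangent space, contradicting faithfulness.

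Until the end of Section \ref{sHeights}, $S$ is as in (A) or (B). We use orthonormal coordinates $x=\sum_{i=0}^7x_ie_i$ in which $E_8$ consists of the integral vectors with even sum and one of the two parity classes of vectors in $(\frac12+\ZZ)^8$. Put
\[
\Lambda=\{\pm e_1,\dots,\pm e_7\},\qquad \ell(a)=K-e_0-a\quad(a\in\Lambda).
\]

\begin{proposition}\label{pFibration}
The coordinates can be chosen so that the following hold.
\begin{enumerate}
\item $F=2K-2e_0$, and $R=K+2e_0$ is irreducible.
\item $\iota$ fixes $e_0,\dots,e_5$ and changes the signs of $e_6,e_7$.
\item For $1\le i\le5$ in case (A), and $1\le i\le3$ in case (B), the classes $\ell(\pm e_i)$ are irreducible curves of arithmetic genus one. They form a fibre and meet at the only isolated fixed point on it.
\item In case (A), every curve in a fibre is $\iota$-invariant.
\item In case (B), the $(-2)$-curves are $e_4\pm e_6$ and $e_5\pm e_7$. The classes $\ell(e_4),\ell(e_5)$ are irreducible curves, and all $\ell(a)$ are effective.
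\end{enumerate}
\end{proposition}

\begin{proof}
No $(-2)$-curve meets the fixed locus, so $R$ is irreducible. Write $R=K+v$ and $F=2K-v_0$. Then $(v_0,v_0)=(v,v_0)=4$, and $(v,v)\le4$ by adjunction. Hence $v=v_0$ and $R$ is rational. The Weyl group is transitive on vectors of norm $4$, which gives (1). Since $F=3K-R$, all $(-2)$-curves lie in fibres.

By the structure theory of genus two fibrations \cite[\S4]{CP}, the relative canonical model near a fibre $t=0$ is given either by $z^2=g_6(s_0,s_1,t)$ in $\PP(1,1,3)$, or by
\[
q_2(s_0,s_1,t)=t^ky,\qquad z^2=y^3+\cdots\qquad\text{in }\PP(1,1,2,3),
\]
with $k\ge1$ and $q_2|_{t=0}\ne0$. The involution is $z\mapsto-z$, and the numbers $k$ add up to $K^2-2\chi(\sO_S)+6=5$.

In our situation no singular point is fixed. So the first model is smooth. In the second, the point $s_0=s_1=0$ is fixed, hence smooth. Thus $k=1$, and this point is an isolated fixed point. There are therefore five fibres of the second kind, and they account for the five isolated fixed points.

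If $q_2|_{t=0}$ has rank two, the model is smooth. The fibre then consists of two irreducible invariant curves of arithmetic genus one, meeting transversally at $s_0=s_1=0$. If the rank is one, the surface $q_2=ty$ has one further node, with two nodes above it. The fibre on $S$ is then $2E+N+\iota N$, with $E$ irreducible and invariant and $N$ a $(-2)$-curve.

Each of the five fibres thus contains an invariant curve $E$ with $K.E=1$, $E^2=-1$ and $E.F=0$. These curves are disjoint, so we may take them to be $\ell(e_1),\dots,\ell(e_5)$. The fixed locus has Euler number $7$, so $\iota$ has trace $5$ on $\Pic S$. This gives (2). For a fibre $2\ell(e_i)+N+\iota N$ we get $N+\iota N=2e_i$, so $N$ is $e_i\pm e_6$ or $e_i\pm e_7$. Now (3) and (5) follow.

Finally, in case (A) a non-invariant fibre component $C$ can occur only if $g_6|_{t=0}$ is a nonzero square. Then $C+\iota C=F$ and $C.\iota C=3$. So $C=K-e_0-u$ with $u\in\ZZ e_6+\ZZ e_7$ of norm $3$, which is impossible.
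\end{proof}

For $D=dK-x$ we obtain
\begin{gather*}
D.F=2d-2x_0,\qquad D.R=d+2x_0,\qquad D.\iota D=D^2+2(x_6^2+x_7^2),\\
\chi(D)=1+\tfrac12\bigl(d^2-d-(x,x)\bigr).
\end{gather*}
In case (A) every effective divisor of degree one is irreducible. In case (B) it is an irreducible curve plus a sum of $(-2)$-curves. If $C$ is an irreducible curve of arithmetic genus one, then $H^0(K+C)\simeq H^0(\sO_C)$, because $p_g=q=0$. Hence
\begin{equation}\label{eAdjoint}
|K+C|\text{ has a single member, and this member is disjoint from }C.
\end{equation}

\section{Lattice theory and two numerically exceptional sequences}\label{sLattice}

A class $D$ is \emph{acyclic} if $H^*(S,\sO(D))=0$. If $\chi(D)=0$, this means that neither $D$ nor $K-D$ is effective. A sequence $(L_1,\dots,L_{11})$ of line bundles is exceptional if and only if its \emph{differences} $L_i-L_j$, $i<j$, are acyclic.

\begin{definition}
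A \emph{spinor} is a class $dK-x$ with $|x_1|=\dots=|x_7|=\frac12$ and $x_0=\pm(d-\frac12)$. It is \emph{positive} or \emph{negative} according to the last sign. A \emph{frame} is a list $\eps_1,\dots,\eps_7$ of pairwise orthogonal elements of $\Lambda$ such that
\[
\rho=\tfrac12(e_0+\eps_1+\dots+\eps_7)\in E_8 .
\]
\end{definition}

Spinors have $\chi=0$, and both kinds are preserved by $D\mapsto K-D$. Positive spinors satisfy $D.F=1$. The condition on $\rho$ can always be met by adjusting the sign of one $\eps_i$.

Given a frame, put $h=K+e_0$ and $W=K+\rho$, and define
\begin{align*}
\mathbb L&=(W+h-\eps_7,\ W+h-\eps_6,\ W,\ W-\eps_6-\eps_7,\ 2h,\ h+\eps_1,\dots,h+\eps_5,\ 0),\\
\mathbb M_n&=(\rho+(n+1)F,\ \rho+nF,\ F,\ \ell(-\eps_1),\dots,\ell(-\eps_7),\ 0).
\end{align*}
Both were found with the toric systems of Hille and Perling \cite{HP}. The next statement is read off directly.

\begin{proposition}\label{pDifferences}
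Every difference of $\mathbb L$ is one of the following:
\begin{enumerate}
\item a root $\eps_k-\eps_l$ with $k<l\le5$, or $\eps_6\pm\eps_7$;
\item $h\pm\eps_k$, or $2h=K+R$;
\item a negative spinor $dK-x$ with $-1\le d\le2$ and $(x,\eps_k)=-\frac12$ for at least four indices $k\le5$.
\end{enumerate}
The roots in (1) and the class $2h$ occur once each. Every difference of $\mathbb M_n$ is $F$, some $\ell(a)$, a root $\eps_k-\eps_l$ with $k<l\le7$, or a positive spinor.
\end{proposition}

\section{Curves of degree one}\label{sCurves}

We begin with the classes that are acyclic on all our surfaces.

\begin{lemma}\label{lAcyclic}
The following classes are acyclic:
\begin{enumerate}
\item all positive spinors;
\item $K+R$, and $K+e_0+a$ for $a\in\Lambda$;
\item the negative spinors of degree $2$ or $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that no positive spinor is effective. An effective one would be a section $\sigma=dK-x$ of the fibration plus a vertical divisor. Since $\sigma.F=1$, the vector $x$ is half-integral. We claim that $|x_6|=|x_7|=\frac12$. In case (A) this holds because vertical curves are invariant. In case (B) it holds because $\sigma$ meets each of $e_4\pm e_6$, $e_5\pm e_7$ with multiplicity $0$ or $1$. As $\sigma$ is smooth and rational, $\sigma.\iota\sigma=\sigma^2+1<0$. So $\sigma=\iota\sigma$, contradicting $x_6\ne0$.

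(2), (3) Let $D$ be $K+R$, $K+e_0+a$, or a negative spinor of degree $2$. Then $D.R<0$, so if $D$ is effective, so is $D-R$. But $D-R$ is respectively $K$, a class negative on $F$, or a positive spinor. Also $(K-D).F<0$ in each case.
\end{proof}

\begin{lemma}\label{lInvariant}
If an $\iota$-invariant class $M$ contains an effective divisor that is not invariant, then $M-R$ is effective.
\end{lemma}

\begin{proof}
Lift $\iota$ to an involution of $\sO(M)$. Both eigenspaces in $H^0(M)$ are nonzero. The lift acts on $\sO(M)|_R$ by a constant sign, and sections of the opposite sign vanish on $R$.
\end{proof}

Call a root $r$ \emph{special} if $K-r$ is effective. A root is acyclic unless it is special or a $(-2)$-curve. The set of special roots is invariant under $\iota$. It is also invariant under the reflection in a $(-2)$-curve $N$. Indeed $\pm N$ is not special, since $p_g=0$. So $(K-r).N\in\{0,\pm1\}$ for special $r$, and $K-r+((K-r).N)N$ is effective.

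\subsection*{Half-integral special roots}
Let $Z\subset\{\pm1\}^5$ be the set of $u$ for which some root $\frac12(-1,u,m)$, with $m\in\{\pm1\}^2$, is special. The parity of $u$ determines $m$ up to sign, and then both signs give special roots. Distance between sign vectors means Hamming distance.

\begin{lemma}\label{lZ}
In case (B), $Z$ is empty. In case (A):
\begin{enumerate}
\item no two elements of $Z$ have distance $2$;
\item if $u,u'\in Z$ agree only at the place $i$, no other $w\in Z$ has $w_i=u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u,u'\in Z$ have distance $2$. In case (B) assume that they differ at the places $4$ and $5$. By reflection, such a pair exists there as soon as $Z\ne\emptyset$. Choose the corresponding roots $r,r'$ with the same $m$, and let $D\in|K-r|$, $D'\in|K-r'|$. The class $M$ of $D+\iota D'$ is invariant.

The class $M-R$ has degree one. It is negative on the three irreducible curves $\ell(u_ie_i)$ with $u_i=u'_i$, each of degree one, so it is not effective. By Lemma \ref{lInvariant}, $D+\iota D'$ is invariant. The horizontal components of $D$ and $D'$ have half-integral coordinates, so they are not invariant. Hence they coincide, and $r-r'$ is an integral combination of $(-2)$-curves. This is false in both cases, which proves (1) and the assertion for (B).

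For (2), define $D,D'$ in the same way. Now $M=R+\ell(u_ie_i)$ and $M^2=2$. The divisors $D+\iota D'$ and $R+\ell(u_ie_i)$ span a pencil with at most two base points. Suppose that $w$ exists. Its distances to $u$ and $u'$ add up to $4$, so by (1) we may assume that it has distance $1$ from $u$. Let $D''$ be a curve belonging to $w$. Then $D,\iota D,D''$ are pairwise disjoint. Each has arithmetic genus one and meets $M$ with multiplicity one, so each contains a base point. This is a contradiction.
\end{proof}

\subsection*{Integral special roots}
For $a,b\in\Lambda$ write $a\sim b$, and call $a,b$ \emph{related}, if $a+b$ is a special root. Let $\Lambda_0$ be $\{\pm e_1,\dots,\pm e_5\}$ in case (A) and $\{\pm e_1,\pm e_2,\pm e_3\}$ in case (B). In case (B) put $\Lambda_1=\{\pm e_4,\pm e_6\}$ and $\Lambda_2=\{\pm e_5,\pm e_7\}$. In case (A) put $\Lambda_1=\{\pm e_6\}$ and $\Lambda_2=\{\pm e_7\}$. By the symmetries above, an element of $\Lambda_0$ related to one element of $\Lambda_j$, $j=1,2$, is related to all of them.

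\begin{lemma}\label{lMatching}
\begin{enumerate}
\item Each element of $\Lambda$ is related to at most one element of $\Lambda_0$.
\item In case (B), no two elements of $\Lambda_1\cup\Lambda_2$ are related.
\item In case (A), there is at most one pair of opposite special roots $\pm(a+b)$ with $a,b\in\Lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $\ell(a)$ is an irreducible curve, $b\in\Lambda_0$ and $G\in|K-a-b|$. Then $G+\ell(-b)\in|K+\ell(a)|$. By \eqref{eAdjoint} this divisor is determined by $a$, and $\ell(-b)$ is its only vertical component of positive degree. So $b$ is unique. Up to reflections, this leaves only $a\notin\Lambda_0$ in case (A). If $G\in|K-a-b|$ and $G'\in|K-a-b'|$ with $b\ne b'$ in $\Lambda_0$, then $G+\iota G'$ is a non-invariant divisor in an invariant class $M$ with $M.F=4<R.F$. This contradicts Lemma \ref{lInvariant}.

(2) The roots $\pm N$ are not special. By reflection it remains to consider $-e_4-e_5$. The sum of the four $(-2)$-curves is $2(e_4+e_5)$, and $\Pic S$ has no torsion. So $h^0(K+e_4+e_5)=p_g(V)=0$.

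(3) By (1), two such pairs involve four different indices. Let $i\le5$ be the remaining one. Each of the four corresponding curves $G$ is invariant and meets $\ell(e_i)$, $\ell(-e_i)$ and $R$ once. The points $G\cap\ell(\pm e_i)$ are fixed by $\iota$. If they were distinct, both would lie on $R$. So both are the point $q=\ell(e_i)\cap\ell(-e_i)$. Thus two different members of $|2K|$ cut out $2q$ on $\ell(e_i)$. Then $2K-\ell(e_i)=K+e_0+e_i$ is effective, contradicting Lemma \ref{lAcyclic}.
\end{proof}

One more configuration has to be excluded.

\begin{proposition}\label{pExcluded}
In case (A), let $u,u'\in Z$ agree exactly at two places $k,l$. Then the roots $\pm(u_ke_k+u_le_l)$ are not both special.
\end{proposition}

\begin{proof}
Suppose they are. A bar will denote the image under $\iota$. After renumbering and changing signs, we have $u=(1,1,1,1,1)$, $u'=(1,1,-1,-1,-1)$, and irreducible curves
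\begin{gather*}
D=K-\tfrac12(-1,u,1,1),\qquad D'=K-\tfrac12(-1,u',1,-1),\\
G=K-e_1-e_2,\qquad G^-=K+e_1+e_2,\qquad E_i=\ell(e_i),\qquad E_i^-=\ell(-e_i).
\end{gather*}
Let $\Gamma\in|K+G|$. The invariant curve $G$ is disjoint from $\Gamma$, $E_1$, $E_2$, $D$, $\bar D$, $D'$ and $\bar D'$. We shall find a relation between functions that are units near $G$, and expand it along $G$.

\smallskip
\emph{Step 1: two more curves.} The class $E_1+D+D'-\Gamma=K-e_1-e_6$ is trivial on $G$. This gives an exact sequence
\[
0\to\sO(e_2-e_6)\to\sO(K-e_1-e_6)\to\sO_G\to0 .
\]
The two line bundles cannot both be acyclic, so $e_6$ is related to $e_1$ or $e_2$. Using $\bar D'$ in place of $D'$, the same holds for $e_7$.

They are not related to the same $e_i$. Otherwise $|2K-2e_i|$ would have two members, and it has degree zero on $E_i$. Then $2K-2e_i-E_i=K+e_0-e_i$ would be effective, against Lemma \ref{lAcyclic}. So we may assume that there are curves $J_1=K-e_1-e_6$ and $J_2=K-e_2-e_7$. They and their conjugates are disjoint from $G$.

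\smallskip
\emph{Step 2: functions.} The following divisors have class zero and miss $G$. They define rational functions, which we normalize to be $1$ on $G$:
\begin{align*}
\dv\xi&=E_2+J_1+\bar J_1-E_1-\Gamma,& \dv\mu&=E_1+J_2+\bar D+D'-2\Gamma,\\
\dv\eta&=E_1+J_2+\bar J_2-E_2-\Gamma,& \dv\nu&=E_2+\bar J_1+D+D'-2\Gamma,
\end{align*}
\[
\dv\zeta=E_1+E_2+D+\bar D+D'+\bar D'-3\Gamma .
\]
Then $\xi,\eta,\zeta$ are invariant, $\mu,\nu$ are not, and
\begin{equation}\label{eNorms}
\mu\bar\mu=\zeta\eta,\qquad \nu\bar\nu=\zeta\xi .
\end{equation}

``Order'' will mean order of vanishing along $G$. By \eqref{eAdjoint}, the only member of $|K+E_1|$ is $G+E_2^-$. Hence $\dv(\xi-1)=2G+E_2^--E_1-\Gamma$, and symmetrically for $\eta-1$. So $\xi-1$ and $\eta-1$ have order $2$. Their ratio is a coordinate on the base of the fibration, and is therefore not constant on $G$. Put $\lambda=\xi\eta$ and $p=\lambda-1$. Then $p$ has order exactly $2$, and $(\xi-\eta)/p$ is not constant on $G$. Let $w$ be a function with divisor $3G+G^--2\Gamma$. It has order $3$.

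Regard $H_j=H^0(j\Gamma)$ as a space of functions. The elements of $H_2$ of order at least $2$ form a copy of $H^0(2K)$, with basis $p,w$. By Lemma \ref{lInvariant}, $\iota$ acts on it by a scalar, which is $1$ because $p$ is invariant. The nonzero anti-invariant function $v=\mu-\bar\mu$ therefore has order exactly $1$. Since $h^0(\sO_G(-G))=1$, we get $H_2=\langle1,v,p,w\rangle$. So
\[
\mu=\mu_0+av,\qquad\nu=\nu_0+bv,\qquad \mu_0,\nu_0\in1+\langle p,w\rangle,
\]
with nonzero constants $a,b$. Put $s=v^2$, $\alpha=a^2$, $\beta=b^2$, $\delta=\alpha-\beta$, and
\[
P=\mu_0^2-\alpha s,\qquad Q=\nu_0^2-\beta s .
\]
By \eqref{eNorms}, near $G$ we have
\begin{equation}\label{eRoots}
\xi=\sqrt{\lambda Q/P},\qquad\eta=\sqrt{\lambda P/Q},\qquad\zeta=\sqrt{PQ/\lambda},
\end{equation}
with all square roots equal to $1$ on $G$. In particular $\xi-\eta\equiv2(\nu_0-\mu_0)+\delta s$ modulo order $3$. Hence $\delta\ne0$, and $s/p$ is not constant on $G$.

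\smallskip
\emph{Step 3: a relation.} In the $4$-dimensional space $H^0(3K)$, the sections vanishing on $R$ form a copy of $H^0(F)$. One eigenspace of $\iota$ lies in this subspace. Sections in the other vanish to even order on $R$, and $3K-2R$ is not effective. So both eigenspaces have dimension $2$.

Now filter the invariant part of $H_3$ by order. Order $0$ contributes one dimension. Order $1$ contributes none, as $v$ is anti-invariant. Order $2$ contributes at most $h^0(\sO_G(-2G))=2$. The rest is an eigenspace of $H^0(3K)$. The total is at most $5$. This space contains $1,p,w,\mu_0\xi,\nu_0\eta,\zeta$, so
\begin{equation}\label{eRelation}
\Phi:=c_1\mu_0\xi+c_2\nu_0\eta+c_3\zeta\in\langle1,p,w\rangle
\quad\text{for some }(c_1,c_2,c_3)\ne0 .
\end{equation}

\smallskip
\emph{Step 4: expansion.} By \eqref{eRoots}, we may regard $\Phi$ as a power series in three independent variables $p,s,w$. On $S$ the monomials
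\[
1;\qquad p,\ s;\qquad w;\qquad p^2,\ ps,\ s^2;\qquad pw,\ sw
\]
have orders $0,2,3,4,5$ and are linearly independent modulo order $6$. All other monomials have order at least $6$. By \eqref{eRelation}, the series $\Phi$ therefore contains none of $s,s^2,ps,sw,p^2,pw$. Consequently
\[
2\sqrt\lambda\,(PQ)^{3/2}\,\frac{\partial\Phi}{\partial s}
=\lambda(\alpha Q-\beta P)(c_1\mu_0Q-c_2\nu_0P)-c_3PQ(\alpha Q+\beta P)
\]
has no constant or linear terms. The constant term and the coefficient of $s$ give
\[
\delta(c_1-c_2)=(\alpha+\beta)c_3,\qquad
\delta(\beta c_1-\alpha c_2)=(\alpha^2+4\alpha\beta+\beta^2)c_3 .
\]
As $\delta\ne0$, after scaling we have
\[
c_1=-\beta(3\alpha+\beta),\qquad c_2=-\alpha(\alpha+3\beta),\qquad c_3=\delta^2 .
\]
The rest of the linear part is then $\delta^2\bigl((\alpha+\beta)\lambda-\beta\mu_0-\alpha\nu_0\bigr)$. Its vanishing means that
\[
\mu_0=\lambda+\alpha U/\delta,\qquad\nu_0=\lambda-\beta U/\delta
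\]
for some $U=\kappa p+\kappa'w$. Substituting, we get
\begin{equation}\label{eFinal}
\sqrt\lambda\,\Phi|_{s=0}=\lambda(c_1\nu_0+c_2\mu_0)+c_3\mu_0\nu_0
=-\alpha\beta\,(8\lambda^2+6\lambda U+U^2).
\end{equation}
So the quadratic part of $\Phi|_{s=0}$ is $-\alpha\beta(3p^2+3pU+U^2)$. The absence of $p^2$ and $pw$ gives $\kappa^2+3\kappa+3=0$ and $\kappa'(2\kappa+3)=0$. Hence $\kappa'=0$.

Thus $\Phi$ is a series in $p$ and $s$ alone, and comparing terms of order $3$ shows that $w$ does not occur on the right of \eqref{eRelation}. No nonzero series in $p,s$ vanishes near $G$, because $s/p$ is not constant on $G$. So the series $\Phi$ is a linear polynomial in $p$. By \eqref{eFinal}, $\sqrt{1+p}$ is then a rational function of $p$, which is absurd.
\end{proof}

\section{The choice of a frame and the exceptional sequence}\label{sExceptional}

\begin{proposition}\label{pFrame}
There is a frame with the following properties.
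\begin{enumerate}
\item The roots $\eps_k-\eps_l$ $(k<l\le5)$ and $\eps_6\pm\eps_7$ are acyclic, and at most one of their negatives is effective.
\item If $x$ is a special root with $x_0=-\frac12$, then no four of the numbers $(x,\eps_1),\dots,(x,\eps_5)$ are equal.
\end{enumerate}
In case (B) there is also a frame for which $\eps_k-\eps_l$ is acyclic for all $k<l\le7$.
\end{proposition}

\begin{proof}
On a set of pairwise orthogonal elements of $\Lambda$, draw an arrow $a\to b$ if $a-b$ is not acyclic. This means that $a\sim-b$ or that $a-b$ is a $(-2)$-curve. If there is no oriented cycle, the set can be ordered so that all arrows point backwards. We call such an order \emph{good}.

Consider also the graph on $\Lambda_0$ with edges $\{a,-a\}$ and $\{a,b\}$ for $a\sim b$. By Lemma \ref{lMatching}(1), its components are paths and circuits. A circuit involving $t$ indices will be called a \emph{loop of length $t$}, so that $t\ge2$. An oriented cycle within $\Lambda_0$ consists of every second vertex of a loop. So a loop gives an oriented cycle for exactly two choices of signs on its indices, and these choices are opposite.

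\smallskip
\emph{Case (B).} There is at most one loop. Choose $a_i=\pm e_i$ for $i\le3$ so that they contain no oriented cycle. We claim that $\{a_1,a_2,a_3,e_4,e_5,e_6,\pm e_7\}$ has no oriented cycle, for either sign of $e_7$. By Lemma \ref{lMatching}(2), the only arrows among the last four elements are $e_4\to e_6$ and $e_5\to\pm e_7$. An oriented cycle meeting $\Lambda_1$ or $\Lambda_2$ must therefore enter it from some $a_i$ and leave it towards some $a_{i'}$. Lemma \ref{lMatching}(1) gives $a_i=-a_{i'}$, which is impossible. A good order of this set, with the appropriate sign of $e_7$, is the second frame.

For the first frame, let $\eps_1,\dots,\eps_5$ be a good order of $a_1,a_2,e_4,e_5,e_6$. Let $\eps_6$ be one of $\pm e_3$ that is not related to $e_7$, and let $\eps_7=\pm e_7$. The only effective root that can occur in (1) is $e_4-e_6$. Property (2) holds because $Z=\emptyset$.

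\smallskip
\emph{Case (A).} It suffices to find an index $j\le5$ and a sign vector $\sigma$ on $\Omega=\{1,\dots,5\}\setminus\{j\}$ such that
\begin{itemize}
\item $\sigma$ is orthogonal to $u|_\Omega$ for all $u\in Z$, and
\item $\{\sigma_ie_i: i\in\Omega\}$ has no oriented cycle.
\end{itemize}
Indeed, adding $e_6$ creates no oriented cycle, by the argument just given. We take $\eps_1,\dots,\eps_5$ to be a good order of these five vectors, $\eps_6=\pm e_j$ not related to $e_7$, and $\eps_7=\pm e_7$. Then (1) holds, and orthogonality gives (2).

By Lemma \ref{lZ}(1), distinct elements of $Z$ of the same parity have distance $4$. So there are at most two of each parity. Choose $j$ as follows.
\begin{itemize}
\item[(i)] If $u,u'\in Z$ have distance $4$, let $j$ be the place where they agree. Any other $w\in Z$ has the opposite parity, and $w_j\neq u_j$ by Lemma \ref{lZ}(2). So $w|_\Omega$ has even distance from $u|_\Omega=-u'|_\Omega$. If there are two such $w$, they are opposite on $\Omega$.
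\item[(ii)] Otherwise $|Z|\le2$. If $Z=\{u,w\}$, their distance is odd, and we let $j$ be a place where they differ. If $|Z|\le1$, take any $j$.
\end{itemize}
In both cases there is an orthogonal basis $\tau^1,\dots,\tau^4$ of sign vectors on $\Omega$ such that $Z|_\Omega\subset\{\pm\tau^1,\pm\tau^2\}$. By Lemma \ref{lMatching}(3) there is at most one loop of length $2$, so at most one loop has all its indices in $\Omega$.

We are done unless both $\tau^3$ and $\tau^4$ give an oriented cycle. In that case they agree up to sign on the loop. Being orthogonal, they force the loop to have length $2$, say with indices $k,l$. The columns of the matrix $(\tau^n_i)$ are orthogonal too, so
\[
\tau^1_k\tau^1_l=\tau^2_k\tau^2_l=-\tau^3_k\tau^3_l .
\]
Thus $\tau^1$ and $\tau^2$ give no oriented cycle, and both roots $\pm(\tau^1_ke_k+\tau^1_le_l)$ are special. If one of $\tau^1,\tau^2$ does not occur in $Z|_\Omega$ up to sign, take it as $\sigma$.

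Suppose that both occur. In (i), one of $u,u'$ agrees with $w$ exactly at $k$ and $l$, contradicting Proposition \ref{pExcluded}. In (ii), $u$ and $w$ have distance $3$, and the same proposition shows that they differ at both $k$ and $l$. We then start again with $j=k$. The new set $\Omega$ contains no loop of length $2$, so one of the new vectors $\tau^3,\tau^4$ works.
\end{proof}

\begin{theorem}\label{tSequence}
For a frame satisfying (1) and (2) of Proposition \ref{pFrame}, the sequence $\mathbb L$ is exceptional.
\end{theorem}

\begin{proof}
Go through the list in Proposition \ref{pDifferences}. By Lemma \ref{lAcyclic} and property (1), only the negative spinors $D$ of degree $0$ or $1$ remain. For these, $\{D,K-D\}=\{x,K-x\}$ for a root $x$ with $x_0=-\frac12$, and at least four of the numbers $(x,\eps_k)$, $k\le5$, are equal. By property (2), $x$ is not special. It is not effective, since $x.F=-1$.
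\end{proof}

\section{Heights and the proof of the main theorem}\label{sHeights}

Let $(L_1,\dots,L_{11})$ be an exceptional sequence of line bundles on a torsion-free Godeaux surface $S$, with complement $\sA$. Hochschild homology is additive and $\dim\HH_*(S)=11$, so $\HH_*(\sA)=0$. The map
\[
(\mathrm{rk},c_1,\chi)\colon \mathrm K_0(S)\to\ZZ\oplus\Pic S\oplus\ZZ\simeq\ZZ^{11}
\]
has kernel $\CH_0(S)_0$. The $L_i$ map to a basis, because their Euler matrix is unimodular. Hence
\begin{equation}\label{eK}
\HH_*(\sA)=0,\qquad \mathrm K_0(\sA)\simeq\CH_0(S)_0 .
\end{equation}

To show that $\sA\ne0$ we use Kuznetsov's normal Hochschild cohomology. A \emph{chain} of length $p\ge0$ is a list $i_0<\dots<i_p$. Its \emph{steps} are the $p+1$ classes
\[
L_{i_1}-L_{i_0},\quad\dots,\quad L_{i_p}-L_{i_{p-1}},\quad L_{i_0}-K-L_{i_p}.
\]

\begin{theorem}[{\cite[Thm.~3.3, Prop.~3.7]{Ku}}]\label{tKuznetsov}
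There is an exact triangle $\mathrm{NHH}^*\to\HH^*(S)\to\HH^*(\sA)$ and a spectral sequence converging to $\mathrm{NHH}^*$ with the following properties. Its first page is the sum, over all chains, of the tensor products of the cohomologies of the steps. A term $H^{k_0}\otimes\dots\otimes H^{k_p}$ has total degree $k_0+\dots+k_p+2-p$. The differentials raise the total degree by one and lower the length.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tMain}]
Take the sequence of Theorem \ref{tSequence}. Each step is $-K$, $-D$ or $D-K$ for a difference $D$. By Proposition \ref{pDifferences}, the steps of nonnegative degree are:
\begin{itemize}
\item the negatives of the roots in Proposition \ref{pFrame}(1), of which at most one is effective;
\item roots that are positive on $F$, which are not effective because all $(-2)$-curves are vertical;
\item negatives $C$ of negative spinors of degree $-1$, which are not effective because $C.R=-2$ and $(C-R).F=-1$;
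\item the class $R$, which occurs at most once in a chain.
\end{itemize}
So at most two steps of any chain have sections. Every nonzero term of the spectral sequence therefore has total degree at least $(p-1)+2-p=1$. Hence $\HH^0(S)$ injects into $\HH^0(\sA)$, and $\sA\ne0$. Together with \eqref{eK} this proves the theorem.
\end{proof}

\section{A deformation argument and infinitely many phantoms}\label{sDeformation}

Let $S_0$ be a general determinantal Barlow surface. By Catanese and LeBrun \cite{CL} and Lee \cite{Le}, we have $H^2(S_0,T_{S_0})=0$, and a general small deformation of $S_0$ has ample canonical class. So the base $\Delta$ of the Kuranishi family $(S_t)$ is a ball of dimension $8$, which we shrink as needed. We identify the groups $\Pic S_t=H^2(S_t,\ZZ)$.

On $S_0$ the sequences $\mathbb M_n$ are not exceptional, because $F$ and the $\ell(a)$ are effective. We show that this obstruction disappears under deformation.

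\begin{lemma}\label{lPencilLocus}
The locus $\Pi=\{t\in\Delta: h^0(S_t,F)\ge2\}$ has dimension at most $4$.
\end{lemma}

\begin{proof}
On $\Pi$ we have $h^0(F)=2$, so the base point free pencil deforms along $\Pi$. Each $S_t$ with $t\in\Pi$ thus has a genus two fibration, with a hyperelliptic involution $\iota_t$. The automorphisms of the fibres of our projective family are parametrized by countably many analytic spaces. Hence, at a very general point $t$ of a component of $\Pi$, the involution $\iota_t$ extends along that component. The tangent space of the component at $t$ then embeds in the invariant part of the $8$-dimensional space $H^1(T_{S_t})$.

The involution has five isolated fixed points and a fixed curve $R_t$ with $K.R_t=1$ and $F.R_t=6$. Writing $R_t=K+v$, we get $(v,2e_0)=4$, so $R_t^2\le-3$. The holomorphic Lefschetz formula for the tangent bundle gives
\[
-\operatorname{tr}\bigl(\iota_t\mid H^1(T_{S_t})\bigr)
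=-\tfrac52+\tfrac12\bigl(\deg T_{R_t}-R_t^2\bigr)=-3-R_t^2\ge0 .
\]
So the invariant part has dimension at most $4$.
\end{proof}

\begin{lemma}\label{lDisappear}
For general $t$, the classes $F$ and $\ell(a)$, $a\in\Lambda$, are acyclic on $S_t$.
\end{lemma}

\begin{proof}
On $S_0$ the class $F$ has $(h^0,h^1,h^2)=(2,2,0)$. So $H^*(S_t,F)$ is computed by a holomorphic $2\times2$ matrix whose zero locus is $\Pi$. If its determinant vanished identically, the matrix would map $\Delta$ to a cone of dimension $3$. Then $\dim\Pi\ge5$, contradicting Lemma \ref{lPencilLocus}.

Each $\ell(a)$ has $(h^0,h^1,h^2)=(1,1,0)$ on $S_0$. So it is effective on the zero locus of one function, and acyclic elsewhere. Suppose that $\ell(a)$ is effective for all $t$. Choose $b\in\{e_1,e_2\}$ with $b\neq\pm a$. The locus where $\ell(-a)$, $\ell(b)$ and $\ell(-b)$ are also effective has dimension at least $5$ at $0$. On it, $\ell(a)+\ell(-a)$ and $\ell(b)+\ell(-b)$ are members of $|F|$ that specialize to different fibres of $S_0$. So this locus lies in $\Pi$, again a contradiction.
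\end{proof}

\begin{proof}[Proof of Theorem \ref{tInfinite}]
Take the second frame of Proposition \ref{pFrame} on $S_0$. All positive spinors, and the roots $\eps_k-\eps_l$ with $k<l$, are acyclic on $S_0$. By semicontinuity they stay acyclic on a very general $S=S_t$. By Lemma \ref{lDisappear} and Proposition \ref{pDifferences}, every $\mathbb M_n$ is exceptional on $S$. Its complement $\sA_n$ satisfies \eqref{eK}. We estimate $\HH^*(\sA_n)$ for $n\ge3$ with Theorem \ref{tKuznetsov}.

Call a chain \emph{mixed} if it meets both $\{1,2\}$ and $\{3,\dots,11\}$. The terms belonging to the other chains do not depend on $n$. The steps of a mixed chain are as follows, where $D$ and $D'$ are positive spinors of degree at least $2n-2$.
\begin{itemize}
\item One step is $-D$. It has $h^0=0$ and $\chi=K.D$, so $h^2\ge2n-2$.
\item The last step is $D'-K$. It has $h^2=0$ and $\chi=1-K.D'$, so $h^1\ge2n-3$.
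\item Each other step is $-F$, some $-\ell(a)$, or a root. It has $\chi\ge0$, and $h^0=0$ because $K$ is ample. So it is acyclic or has $h^2\ne0$.
\end{itemize}
If a mixed chain of length $p$ contributes at all, its top total degree is therefore $p+3$, and the part in that degree has dimension at least $(2n-3)^2$.

Mixed chains of length $1$ do contribute. Let $p$ be the largest length of a contributing mixed chain, and consider the terms of length $p$ and total degree $p+3$. Differentials into them come from longer chains. Differentials out of them go to shorter chains in degree $p+4$. In both cases only chains that are not mixed can occur. Hence $\dim\mathrm{NHH}^*\ge(2n-3)^2-c'$ with $c'$ independent of $n$, and the exact triangle gives the bound for $\HH^*(\sA_n)$.

Hochschild cohomology is finite-dimensional here and is an invariant of the DG category. So the $\sA_n$ are nonzero for large $n$ and fall into infinitely many equivalence classes.
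\end{proof}

\section{A conjecture}\label{sConjectures}

Our results fall short of the following statement.

\begin{conjecture}
The derived category of every simply connected Godeaux surface contains a phantom.
\end{conjecture}

We have not proved it for all surfaces without an involution, even when $K$ is ample. There we lack a substitute for Lemma \ref{lAcyclic}, which rules out curves of degree two and square zero in the classes we need. Surfaces with an involution and with $(-2)$-curves are covered only in case (B). We also make no claim about how the category generated by $\mathbb L$ varies with the surface. The local constancy proved in \cite{BBKS} concerns a different sequence.

\begin{thebibliography}{BBKS}
\bibitem[AO]{AO} V.~Alexeev, D.~Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. 357 (2013).
\bibitem[Ba]{Ba} R.~Barlow, \emph{A simply connected surface of general type with $p_g=0$}, Invent. Math. 79 (1985).
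\bibitem[BBKS]{BBKS} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov, P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015).
\bibitem[BBS]{BBS} C.~B\"ohning, H.-C.~Graf von Bothmer, P.~Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. 243 (2013).
\bibitem[CCM]{CCM} A.~Calabri, C.~Ciliberto, M.~Mendes Lopes, \emph{Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[CL]{CL} F.~Catanese, C.~LeBrun, \emph{On the scalar curvature of Einstein manifolds}, Math. Res. Lett. 4 (1997).
\bibitem[CP]{CP} F.~Catanese, R.~Pignatelli, \emph{Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem[ChL]{ChL} Y.~Cho, Y.~Lee, \emph{Exceptional collections on Dolgachev surfaces associated with degenerations}, Adv. Math. 324 (2018).
\bibitem[DW]{DW} I.~Dolgachev, C.~Werner, \emph{A simply connected numerical Godeaux surface with ample canonical class}, J. Algebraic Geom. 8 (1999); erratum, 10 (2001).
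\bibitem[GO]{GO} S.~Gorchinskiy, D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).
\bibitem[Gu]{Gu} V.~Guletskii, \emph{Bloch's conjecture on surfaces of general type with $p_g=0$}, preprint.
\bibitem[HP]{HP} L.~Hille, M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011).
\bibitem[Kr]{Kr} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).
\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. 708 (2015).
\bibitem[Le]{Le} Y.~Lee, \emph{Bicanonical pencil of a determinantal Barlow surface}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[MXY]{MXY} S.~Ma, Y.~Xiong, S.~Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.
\bibitem[OA]{OA} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, September 2026, github.com/openai/math.
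\bibitem[RTU]{RTU} J.~Rana, J.~Tevelev, G.~Urz\'ua, \emph{The Craighero--Gattazzo surface is simply connected}, Compos. Math. 153 (2017).
\bibitem[Vo]{Vo} C.~Voisin, \emph{Bloch's conjecture for Catanese and Barlow surfaces}, J. Differential Geom. 97 (2014).
\end{thebibliography}

\end{document}
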